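\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{A short proof of the nonlocal characterization\\
of BV and Sobolev functions in metric spaces
\footnote{{\it Keywords\,}: nonlocal functional, Sobolev function, total variation,
doubling measure, Korevaar--Schoen energy}}
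\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lahti, Pinamonti, and Zhou that characterizes BV and Sobolev
functions by nonlocal functionals with general mollifiers, in doubling metric measure spaces
with a Poincar\'e inequality. The proof covers the full statement and gives explicit constants.
It uses no coverings, partitions of unity, maximal functions, or Lebesgue points.
The lower bound rests on one identity for a weighted average, which controls both
the gradient of the average and its distance from the original function.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$ be a bounded smooth domain, and let $\rho_i$, $i\in\N$, be radial probability
densities on $\R^n$ whose mass concentrates at the origin as $i\to\infty$.
For $1<p<\infty$ and $f\in L^p(\Om)$, the formula of Bourgain, Brezis, and Mironescu \cite{BBM} reads
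\[
\lim_{i\to\infty}\int_\Om\int_\Om\frac{|f(x)-f(y)|^p}{|x-y|^p}\rho_i(x-y)\,dx\,dy=c_{p,n}E_{f,p}(\Om).
\]
Here the energy $E_{f,p}(\Om)$ equals $\int_\Om|\nabla f|^p\,dx$ for Sobolev functions and is infinite otherwise.
D\'avila \cite{Dav} proved the formula for $p=1$, where the energy is the total variation
$\Vert Df\Vert(\Om)$. For further Euclidean results, see Ponce \cite{Pon} and Leoni--Spector \cite{LS}.

The question of what survives in a metric measure space $(X,d,\mu)$ goes back to Brezis \cite[Remark 6]{Bre}.
For the mollifiers that give fractional Sobolev seminorms, two-sided estimates were obtained by
Munnier \cite{Mun} and Di Marino--Squassina \cite{DS}, and in a localized form by
Hyt\"onen--Yang--Yuan--Zhao \cite{HYYZ}.
G\'orny \cite{Gor} and Han--Pinamonti \cite{HP} found exact limits under assumptions on the tangent spaces.
General mollifiers and domains were treated by Lahti--Pinamonti--Zhou \cite{LPZ}.
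Oleinik \cite{O1,O2} later extended their result to metric-valued maps and to further mollifiers.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{LPZ}, which we now state.
The terminology is explained in Section \ref{sec:def}. For $f\in L^p(\Om)$, write
\[
I_i(f):=\int_\Om\int_\Om\frac{|f(x)-f(y)|^p}{d(x,y)^p}\rho_i(x,y)\,d\mu(x)\,d\mu(y).
\]

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$, let $\mu$ be doubling with constant $C_d$, and let $X$ support a
$(p,p)$-Poincar\'e inequality with constants $C_P,\lambda$.
Let the mollifiers $\rho_i$ satisfy \eqref{eq:minor}--\eqref{eq:tail} with constant $C_\rho$.
If $\Om\subset X$ is a strong $p$-extension domain, then every $f\in L^p(\Om)$ satisfies
\[
C_1E_{f,p}(\Om)\le\liminf_{i\to\infty}I_i(f)\le\limsup_{i\to\infty}I_i(f)\le C_2E_{f,p}(\Om),
\]
where $C_1=C_\rho^{-1}(2C_d)^{-4p}$ and $C_2=8^pC_\rho C_PC_d^{5+\lceil\log_2\lambda\rceil}$.
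\end{theorem}

The main simplification is in the lower bound. The proofs in \cite{LPZ,O1,O2} approximate $f$ by
discrete convolutions. This calls for a covering by balls, a bound on their overlap, a Lipschitz partition of unity,
and a separate theorem on the convergence of the approximations.
The proof in \cite{DS}, for fractional mollifiers, relies on a stability theorem for upper gradients ``up to a scale''.
We use instead the average of $f$ against the weight $(t/2-d(x,\cdot))_+$.
Its gradient bound and its convergence to $f$ both follow from the identity \eqref{eq:identity},
by two choices of a constant.

We also remove the mollifiers from the problem at the start, by comparing $I_i(f)$ with
the energy at a single scale introduced by Korevaar--Schoen \cite{KS}.
The upper bound is then one application of the Poincar\'e inequality to the extension of $f$.
It needs neither the splitting of $\Om$ into an interior part and a boundary layer used in \cite{LPZ},
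nor the pointwise estimates by Riesz-type potentials used in \cite{O1,O2}.

The ingredients have earlier sources. The averaging operator appears in Semmes \cite[Section 7]{Sem},
and Adamowicz--Kijowski--Soultanis \cite{AKS} prove a similar Lipschitz estimate for a closely related operator.
Lemma \ref{lem:scales} isolates manipulations that occur within the proofs in \cite{LPZ};
see Shimizu \cite{Shi} for a related use of single-scale energies.
Averaging over the centers of balls, as in Section \ref{sec:upper}, is an idea of \cite[Lemma 3.1]{DS}
that is also used in \cite{LPZ}. The final passage to the limit is the standard convexity argument,
with a summation trick that goes back to Fuglede \cite{Fug}.
Comparisons between Korevaar--Schoen energies and Sobolev or BV energies are well known,
see e.g. \cite{KM,MMS} and \cite[Chapter 10]{HKST}. We do not rely on any of these results:
apart from basic measure theory and functional analysis, we use only the standard facts listed in Section \ref{sec:def}.

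Section \ref{sec:prelim} contains the reduction to a single scale. The upper bound is proved in
Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}.

\section{Notation and definitions}\label{sec:def}

The setting is that of \cite{LPZ}. Thus $1\le p<\infty$, the metric space $(X,d)$ is complete, connected, and has
more than one point, and $\mu$ is a Borel regular outer measure that is \emph{doubling}:
\[
0<\mu(2B)\le C_d\,\mu(B)<\infty\quad\textrm{for all open balls }B.
\]
Here $aB:=B(x,ar)$ when $B=B(x,r)$. Points have measure zero \cite[Corollary 3.9]{BB}, so the diagonal
can be ignored in double integrals. We write $f_B=\fint_Bf\,d\mu$ for the mean of $f$ on $B$.
The letter $\Om$ always stands for an open subset of $X$, and for $t>0$ we put
\[
\Om_t:=\{x\in\Om\colon d(x,X\setminus\Om)>t\},\qquad \Om(t):=\{x\in X\colon d(x,\Om)<t\},
\]
with $d(x,\emptyset)=\infty$.

Curves are compact, rectifiable, and parametrized by arc length.
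A Borel function $g\colon\Om\to[0,\infty]$ is an \emph{upper gradient} of $h\colon\Om\to[-\infty,\infty]$ in $\Om$ if
\[
|h(x)-h(y)|\le\int_\gamma g\,ds
\]
whenever $\gamma$ is a nonconstant curve in $\Om$ joining $x$ to $y$. The left-hand side is read as $\infty$ unless
both values are finite. If a family of curves of $p$-modulus zero is excepted, and $g$ is only required
to be measurable, then $g$ is a \emph{$p$-weak upper gradient}.
For a locally Lipschitz function $u$, the Borel function
\[
\Lip u(y):=\limsup_{x\to y}\frac{|u(x)-u(y)|}{d(x,y)}
\]
is an upper gradient \cite[Proposition 1.14]{BB}.

The space $N^{1,p}(\Om)$ consists of the functions $h\in L^p(\Om)$ having a $p$-weak upper gradient in $L^p(\Om)$.
Among these gradients there is an a.e. smallest one, $g_h$.
If $f=h$ a.e. for some $h\in N^{1,p}(\Om)$, we write $f\in\widehat N^{1,p}(\Om)$ and $g_f:=g_h$.
Up to null sets, $g_f$ is independent of the choice of $h$ and is compatible with restriction to open subsets;
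see \cite[Chapters 1 and 2]{BB}.

The \emph{total variation} of $f\in L^1_{\loc}(\Om)$ in an open set $U\subset\Om$ is
\[
\Vert Df\Vert(U):=\inf\Big\{\liminf_{k\to\infty}\int_Ug_{u_k}\,d\mu\colon
u_k\in N^{1,1}_{\loc}(U),\ u_k\to f\textrm{ in }L^1_{\loc}(U)\Big\},
\]
and $\BV(\Om)$ is the set of $f\in L^1(\Om)$ with $\Vert Df\Vert(\Om)<\infty$.
If every point of $\Om$ has a neighborhood in which the total variation is finite, then $\Vert Df\Vert$ extends
to a Radon measure on $\Om$ \cite[Theorem 3.4]{Mir}.

The \emph{energy} $E_{f,p}$ is the measure $\Vert Df\Vert$ if $p=1$ and $f\in\BV(\Om)$, and the measure $g_f^p\,d\mu$ if
$p>1$ and $f\in\widehat N^{1,p}(\Om)$. For all other $f\in L^p(\Om)$ we set $E_{f,p}(\Om)=\infty$.

The space $X$ supports a \emph{$(p,p)$-Poincar\'e inequality} if there are $C_P,\lambda\ge1$ such that
$\int_B|F-F_B|^p\,d\mu\le C_Pr^p\int_{\lambda B}g^p\,d\mu$ for all balls $B=B(x,r)$, all $F\in L^p(X)$,
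and all $p$-weak upper gradients $g$ of $F$. For $F\in L^p(X)$ of finite energy, this gives
\begin{equation}\label{eq:PI}
\int_B|F-F_B|^p\,d\mu\le C_Pr^pE_{F,p}(\lambda B).
\end{equation}
(For $p=1$, as usual, apply the inequality on $B(x,s)$, $s<r$, to the functions $u_k$ in the definition of
$\Vert DF\Vert(\lambda B)$, cut off outside $B(x,\lambda s)$. Then let $k\to\infty$ and $s\to r$.)

We will also use Mazur's lemma \cite[Chapter 3]{Rud}: the weak limit of a sequence in $L^p$ can be approximated
in norm by finite convex combinations of its terms.

\begin{definition}
The open set $\Om$ is a \emph{strong $p$-extension domain} if each $f\in L^p(\Om)$ with $E_{f,p}(\Om)<\infty$
is the restriction of some $F\in L^p(X)$ with $E_{F,p}(X)<\infty$ and $E_{F,p}(\partial\Om)=0$.
\end{definition}

The \emph{mollifiers} are nonnegative measurable functions $\rho_i$ on $X\times X$, $i\in\N$, subject to
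the following conditions with a constant $C_\rho\ge1$.
\begin{enumerate}
\item For each $i$, one of the two inequalities
\begin{equation}\label{eq:minor}
\frac{\rho_i(x,y)}{d(x,y)^p}\ge\frac{\chi_{B(y,r_i)}(x)}{C_\rho\, r_i^p\,\mu(B(y,r_i))},
\qquad
\frac{\rho_i(x,y)}{d(x,y)^p}\ge\frac{\nu_i((d(x,y),\infty))}{\mu(B(y,d(x,y)))}
\end{equation}
holds for all $x,y$ with $0<d(x,y)\le1$. Here $r_i\searrow0$, and the $\nu_i$ are positive Radon measures on $[0,\infty)$ with
\begin{equation}\label{eq:nu}
\liminf_{i\to\infty}\int_0^\delta t^p\,d\nu_i(t)\ge C_\rho^{-1}\quad\textrm{for every }\delta>0.
\end{equation}
\item There are numbers $d_{i,j}\ge0$ with $\sum_{j=1}^\infty d_{i,j}\le C_\rho$ such that, with $s_j:=2^{1-j}$,
\begin{equation}\label{eq:major}
\rho_i(x,y)\le\sum_{j=1}^\infty d_{i,j}\frac{\chi_{B(y,s_j)\setminus B(y,s_j/2)}(x)}{\mu(B(y,s_j))}
\quad\textrm{when }0<d(x,y)\le1.
\end{equation}
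\item For every $\delta>0$, as $i\to\infty$,
\begin{equation}\label{eq:tail}
T_i(\delta):=\sup_{y\in\Om}\int_{\Om\setminus B(y,\delta)}\frac{\rho_i(x,y)}{d(x,y)^p}\,d\mu(x)
+\sup_{x\in\Om}\int_{\Om\setminus B(x,\delta)}\frac{\rho_i(x,y)}{d(x,y)^p}\,d\mu(y)\to0.
\end{equation}
\end{enumerate}

\begin{remark}
As in the proof in \cite{LPZ}, the choice of inequality in \eqref{eq:minor} does not depend on $(x,y)$.
The theorem would be false otherwise. Indeed, on $\Om=X=\R$, take $r_i=i^{-2}$, let $\nu_i$ be the point mass $i^p$ at $1/i$,
and let $\rho_i/d^p$ be the smaller of the two right-hand sides. Then \eqref{eq:nu}--\eqref{eq:tail} hold with
$C_\rho=2^{p+2}$. But $\int_\R\rho_i(x,y)\,dx\le i^{-p}$, so $I_i(f)\to0$ for all Lipschitz $f$ with compact support.
\end{remark}

\section{Preliminary results}\label{sec:prelim}

From now on we fix $f\in L^p(\Om)$, represented by a real-valued Borel function. For $t>0$, define
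\[
\kappa_t(x,y):=\frac{\chi_{B(y,t)}(x)}{t^p\mu(B(y,t))},\qquad
K(t):=\int_\Om\int_\Om|f(x)-f(y)|^p\kappa_t(x,y)\,d\mu(x)\,d\mu(y).
\]
The function $(y,t)\mapsto\mu(B(y,t))$ is lower semicontinuous. Hence $\kappa_t(x,y)$ is Borel in $(x,y,t)$,
and Fubini's theorem applies below. The next lemma is the only place where the conditions on the mollifiers are used.

\begin{lemma}\label{lem:scales}
If \eqref{eq:minor}--\eqref{eq:tail} hold, then
\[
C_\rho^{-1}\liminf_{t\to0}K(t)\le\liminf_{i\to\infty}I_i(f)\le\limsup_{i\to\infty}I_i(f)
\le2^pC_\rho\limsup_{t\to0}K(t).
\]
\end{lemma}

\begin{proof}
Let $\delta=2^{-n}$ with $n\in\N$. Let $\sigma_i$ be the point mass $C_\rho^{-1}$ at $r_i$ if the first inequality
of \eqref{eq:minor} holds, and let $d\sigma_i=t^p\,d\nu_i$ otherwise.
Then $\liminf_i\sigma_i((0,\delta])\ge C_\rho^{-1}$. Since $\kappa_t(x,y)\ne0$ only for $t>d(x,y)$, in which case
$\mu(B(y,t))\ge\mu(B(y,d(x,y)))$, either inequality gives
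\[
\frac{\rho_i(x,y)}{d(x,y)^p}\ge\int_{(0,\delta]}\kappa_t(x,y)\,d\sigma_i(t)\quad\textrm{for }x\ne y.
\]
Multiplying by $|f(x)-f(y)|^p$ and integrating, we get
\begin{equation}\label{eq:below}
I_i(f)\ge\sigma_i((0,\delta])\inf_{0<t\le\delta}K(t).
\end{equation}
For pairs with $0<d(x,y)<\delta$, condition \eqref{eq:major} gives $\rho_i/d^p\le2^p\sum_{j>n}d_{i,j}\kappa_{s_j}$.
For the other pairs we use $|f(x)-f(y)|^p\le2^{p-1}(|f(x)|^p+|f(y)|^p)$. Thus
\begin{equation}\label{eq:above}
I_i(f)\le2^pC_\rho\sup_{0<t\le\delta}K(t)+2^{p-1}T_i(\delta)\int_\Om|f|^p\,d\mu.
\end{equation}
In \eqref{eq:below} and \eqref{eq:above}, let first $i\to\infty$ and then $n\to\infty$.
\end{proof}

\section{Upper bound of Theorem \ref{thm:main}}\label{sec:upper}

By Lemma \ref{lem:scales}, the upper bound reduces to the following estimate.

\begin{proposition}\label{prop:upper}
If $X$ supports a $(p,p)$-Poincar\'e inequality and $\Om$ is a strong $p$-extension domain, then
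\[
\limsup_{t\to0}K(t)\le4^pC_PC_d^{5+\lceil\log_2\lambda\rceil}E_{f,p}(\Om).
\]
\end{proposition}

\begin{proof}
We may suppose that $E_{f,p}(\Om)<\infty$. Let $F$ be an extension of finite energy with $E_{F,p}(\partial\Om)=0$.
Fix $t>0$ and write $B_z:=B(z,2t)$. If $y\in\Om$ and $x,z\in B(y,t)$, then $z\in\Om(t)$ and $x,y\in B_z$.
Moreover $B_z\subset B(y,4t)$, so $\mu(B_z)\le C_d^2\mu(B(y,t))$.
We insert an average over $z$ and then use Fubini's theorem, the triangle inequality, \eqref{eq:PI}, and Fubini's theorem again:
\begin{align*}
t^pK(t)
&\le\int_\Om\fint_{B(y,t)}\fint_{B(y,t)}|F(x)-F(y)|^p\,d\mu(x)\,d\mu(z)\,d\mu(y)\\
&\le C_d^4\int_{\Om(t)}\fint_{B_z}\fint_{B_z}|F(x)-F(y)|^p\,d\mu(x)\,d\mu(y)\,d\mu(z)\\
&\le2^pC_d^4\int_{\Om(t)}\fint_{B_z}|F-F_{B_z}|^p\,d\mu\,d\mu(z)\\
&\le(4t)^pC_PC_d^4\int_{\Om(t)}\frac{E_{F,p}(\lambda B_z)}{\mu(B_z)}\,d\mu(z)\\
&\le(4t)^pC_PC_d^4\int_{\Om(3\lambda t)}\int_{\lambda B_w}\frac{d\mu(z)}{\mu(B_z)}\,dE_{F,p}(w).
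\end{align*}
The last inner integral is at most $C_d^{1+\lceil\log_2\lambda\rceil}$, because $\lambda B_w\subset2\lambda B_z$
for $z\in\lambda B_w$. Finally, the measure $E_{F,p}$ is finite, so as $t\to0$,
\[
E_{F,p}(\Om(3\lambda t))\to E_{F,p}(\overline\Om)=E_{f,p}(\Om).\qedhere
\]
\end{proof}

\section{Lower bound of Theorem \ref{thm:main}}\label{sec:lower}

Here $\Om$ is an arbitrary open set, and the Poincar\'e inequality plays no role.
Extend $f$ by zero to $X$. For $t>0$, define
\[
\phi(x,z):=\big(\tfrac t2-d(x,z)\big)_+,\quad
m(x):=\int_X\phi(x,z)\,d\mu(z),\quad
u_t(x):=\frac1{m(x)}\int_X\phi(x,z)f(z)\,d\mu(z).
\]
The weight $\phi$ is $1$-Lipschitz in $x$ and vanishes for $d(x,z)\ge t/2$, so both integrals are locally Lipschitz
functions of $x$. Since $m>0$, the function $u_t$ is locally Lipschitz on $X$.

\begin{lemma}\label{lem:average}
With $A:=4C_d^2$, we have for every $t>0$
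\[
\int_{\Om_t}|u_t-f|^p\,d\mu\le A^pt^pK(t)\qquad\textrm{and}\qquad
\int_{\Om_t}(\Lip u_t)^p\,d\mu\le A^{2p}K(t).
\]
\end{lemma}

\begin{proof}
Fix $y\in\Om_t$, and put $B:=B(y,t)\subset\Om$ and $D(y):=\fint_B|f-f(y)|\,d\mu$.
Since $\phi(y,\cdot)\ge t/4$ on $\frac14B$, we have $m(y)\ge t\mu(B)/A$.
For $x\in\frac12B$ the weight $\phi(x,\cdot)$ vanishes outside $B$, and so for every $c\in\R$,
\begin{equation}\label{eq:identity}
m(x)\,(u_t(x)-c)=\int_B\phi(x,z)\,(f(z)-c)\,d\mu(z).
\end{equation}
First take $c=f(y)$ and $x=y$. As $\phi\le t/2$, we get
\begin{equation}\label{eq:error}
|u_t(y)-f(y)|\le\tfrac A2D(y).
\end{equation}
Next take $c=u_t(y)$. Then both sides of \eqref{eq:identity} vanish at $x=y$, and subtraction gives
\begin{align*}
m(x)\,|u_t(x)-u_t(y)|
&=\Big|\int_B\big(\phi(x,z)-\phi(y,z)\big)\big(f(z)-u_t(y)\big)\,d\mu(z)\Big|\\
&\le d(x,y)\int_B|f-u_t(y)|\,d\mu.
\end{align*}
Divide by $d(x,y)$ and let $x\to y$. By the continuity of $m$ and by \eqref{eq:error},
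\begin{equation}\label{eq:slope}
\Lip u_t(y)\le\frac At\fint_B|f-u_t(y)|\,d\mu\le\frac At\Big(1+\frac A2\Big)D(y)\le\frac{A^2}tD(y).
\end{equation}
Jensen's inequality gives $\int_{\Om_t}D^p\,d\mu\le t^pK(t)$, so the lemma follows from \eqref{eq:error} and \eqref{eq:slope}.
\end{proof}

It remains to let $t\to0$.

\begin{proposition}\label{prop:lower}
We have $E_{f,p}(\Om)\le(2C_d)^{4p}\liminf_{t\to0}K(t)$.
\end{proposition}

\begin{proof}
Call the right-hand side $M$; we may suppose it is finite. Choose $t_k\searrow0$ realizing the lower limit, and put
$U_k:=\Om_{t_k}$, $v_k:=u_{t_k}$, and $g_k:=\chi_{U_k}\Lip v_k$. The open sets $U_k$ increase to $\Om$, and
by Lemma \ref{lem:average},
\[
\int_{U_k}|v_k-f|^p\,d\mu\to0,\qquad\limsup_{k\to\infty}\int_\Om g_k^p\,d\mu\le M.
\]
If $p=1$, the definition of the total variation gives $\Vert Df\Vert(U_l)\le M$ for each $l$.
Hence $\Vert Df\Vert$ is a measure on $\Om$, and $\Vert Df\Vert(\Om)\le M$.

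Let $p>1$. After passing to a subsequence, $v_k\to f$ pointwise in $\Om\setminus N$ for a Borel null set $N$, and
$g_k$ converges weakly in $L^p(\Om)$ to some $g$ with $\Vert g\Vert_p\le M^{1/p}$.
Given $\eps>0$, Mazur's lemma provides finite convex combinations $\widehat g_k$ of $g_k,g_{k+1},\dots$ with
$\Vert\widehat g_k-g\Vert_p\le2^{-k}\eps$. Let $\widehat v_k$ be the same combinations of $v_k,v_{k+1},\dots$, and define on $\Om$
\[
h:=\limsup_{k\to\infty}\widehat v_k,\qquad G:=\sup_k\widehat g_k+\infty\cdot\chi_N.
\]
Outside $N$ we have $h=f$ and $G\le g+\sum_k|\widehat g_k-g|$. In particular $\Vert G\Vert_p\le M^{1/p}+\eps$.

We check that $G$ is an upper gradient of $h$. Let $\gamma$ be a nonconstant curve in $\Om$ with
$L:=\int_\gamma G\,ds<\infty$. By compactness, $\gamma$ lies in $U_k$ for all large $k$.
For such $k$ we have $g_l=\Lip v_l$ on $\gamma$ whenever $l\ge k$, and therefore
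\[
|\widehat v_k(x)-\widehat v_k(y)|\le\int_\gamma\widehat g_k\,ds\le L\quad\textrm{for all points }x,y\textrm{ of }\gamma.
\]
Thus $h(x)\le h(y)+L$ for all such $x,y$. Since $L<\infty$, some point of $\gamma$ lies outside $N$, and $h$ is finite there.
So $h$ is finite on all of $\gamma$, and $|h(x)-h(y)|\le L$, as required.

Hence $f\in\widehat N^{1,p}(\Om)$ and $E_{f,p}(\Om)\le(M^{1/p}+\eps)^p$ for every $\eps>0$.
\end{proof}

Lemma \ref{lem:scales} and Propositions \ref{prop:upper} and \ref{prop:lower} together prove Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AKS} T. Adamowicz, A. Kijowski, and E. Soultanis,
\emph{Asymptotically mean value harmonic functions in doubling metric measure spaces}, arXiv:2005.13902.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

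\bibitem{BBM} J. Bourgain, H. Brezis, and P. Mironescu, \emph{Another look at Sobolev spaces},
in: Optimal control and partial differential equations, IOS Press, Amsterdam, 2001, 439--455.

\bibitem{Bre} H. Brezis, \emph{How to recognize constant functions. A connection with Sobolev spaces},
Russian Math. Surveys 57 (2002), 693--708.

\bibitem{Dav} J. D\'avila, \emph{On an open question about functions of bounded variation},
Calc. Var. Partial Differential Equations 15 (2002), 519--527.

\bibitem{DS} S. Di Marino and M. Squassina, \emph{New characterizations of Sobolev metric spaces},
J. Funct. Anal. 276 (2019), 1853--1874.

\bibitem{Fug} B. Fuglede, \emph{Extremal length and functional completion}, Acta Math. 98 (1957), 171--219.

\bibitem{Gor} W. G\'orny, \emph{Bourgain--Brezis--Mironescu approach in metric spaces with Euclidean tangents},
arXiv:2004.08448.

\bibitem{HP} B.-X. Han and A. Pinamonti, \emph{On the asymptotic behaviour of the fractional Sobolev seminorms
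in metric measure spaces: Bourgain--Brezis--Mironescu's theorem revisited}, arXiv:2110.05980.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, and J. Tyson,
\emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.

\bibitem{HYYZ} T. Hyt\"onen, D. Yang, W. Yuan, and Y. Zhao,
\emph{Weak-type characterizations of Sobolev and bounded variation spaces on metric measure spaces}, arXiv:2608.24106.

\bibitem{KS} N. Korevaar and R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets},
Comm. Anal. Geom. 1 (1993), 561--659.

\bibitem{KM} P. Koskela and P. MacManus, \emph{Quasiconformal mappings and Sobolev spaces},
Studia Math. 131 (1998), 1--17.

\bibitem{LPZ} P. Lahti, A. Pinamonti, and X. Zhou,
\emph{A characterization of BV and Sobolev functions via nonlocal functionals in metric spaces},
Nonlinear Anal. 241 (2024), 113467; arXiv:2207.02488.

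\bibitem{LS} G. Leoni and D. Spector, \emph{Characterization of Sobolev and BV spaces},
J. Funct. Anal. 261 (2011), 2926--2958.

\bibitem{MMS} N. Marola, M. Miranda Jr., and N. Shanmugalingam,
\emph{Characterizations of sets of finite perimeter using heat kernels in metric spaces},
Potential Anal. 45 (2016), 609--633.

\bibitem{Mir} M. Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces},
J. Math. Pures Appl. 82 (2003), 975--1004.

\bibitem{Mun} V. Munnier, \emph{Integral energy characterization of Haj\l asz--Sobolev spaces},
J. Math. Anal. Appl. 425 (2015), 381--406.

\bibitem{O1} R. D. Oleinik, \emph{Asymptotic relations of the Bourgain--Brezis--Mironescu type for mappings between
singular spaces}, arXiv:2308.13361.

\bibitem{O2} R. D. Oleinik, \emph{On estimates of the Bourgain--Brezis--Mironescu type in the singular context},
arXiv:2510.18720.

\bibitem{Pon} A. Ponce, \emph{A new approach to Sobolev spaces and connections to $\Gamma$-convergence},
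Calc. Var. Partial Differential Equations 19 (2004), 229--255.

\bibitem{Rud} W. Rudin, \emph{Functional analysis}, second edition, McGraw-Hill, New York, 1991.

\bibitem{Sem} S. Semmes, \emph{A few aspects of analysis on metric spaces}, arXiv:math/0211123.

\bibitem{Shi} R. Shimizu, \emph{Characterizations of Sobolev functions via Besov-type energy functionals in fractals},
arXiv:2410.15317.

\end{thebibliography}

\end{document}
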